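# Existence and Universality of the Zero-Concentration Limit of Anisotropic Dipolar Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randomly diluted Ising dipoles, as realized in LiHo$_x$Y$_{1-x}$F$_4$, are believed to freeze at a temperature proportional to the concentration $x$. Simulations reach $x=10^{-3}$, and the limit $x\to0$ has so far been an extrapolation. We prove that this limit exists in infinite volume at every value of $T/x$, down to zero temperature. After an explicit temperature-independent shift, the rescaled free energy converges to that of dipoles on a Poisson process, with error $O(x^\gamma)$ for every $\gamma<1/2$. The limit does not depend on the lattice or on the exchange. It extends to the spin-glass order parameter and makes the associated freezing temperatures asymptotically proportional to $x$, with universal amplitudes. We also prove that the spins freeze over arbitrarily many interparticle spacings once $T/x$ is small, uniformly in small $x$. Hence the spin-glass susceptibility diverges and the entropy vanishes as $T/x$ and $x$ tend to zero. We do not prove that the limiting critical temperature is positive.

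## I. Introduction

Dipoles placed at random in a crystal interact with both signs and form one of the simplest frustrated disordered systems. Because the interaction decays as $r^{-3}$, a change of concentration should amount to a change of temperature scale [1,2]. Mean-field theory accordingly predicts a spin-glass (SG) transition at $T_c\propto x$ [3]. The scaling argument is not a proof, however. The strongest couplings are fixed by the lattice and do not scale, and the weakest are not absolutely summable.

Experiments on LiHo$_x$Y$_{1-x}$F$_4$ have not settled the matter. Both a liquid-like state [4] and SG freezing [5] have been reported at low concentration, where equilibration is very slow.

Early simulations found no transition [6,7], while later ones did [8,9]. Andresen, Katzgraber, Oganesyan and Schechter [10] reached $x=10^{-3}$, with samples of about a thousand spins. They found $T_c\approx0.59\,x$ K and inferred that this behavior continues to $x=0^+$, through an emergent geometric similarity between concentrations. Alonso and Fernández [9] argued that the limit should be a lattice-independent continuum model.

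Rigorous results concern other regimes. The thermodynamic limit is known for dipoles on a lattice [11] and for dipolar fluids with repulsive cores [12]. SG order has recently been proved for long-range models with independent random bonds [13,14]. In a diluted crystal only the positions are random, so those methods do not apply.

Here we replace the extrapolation of Ref. [10] by a theorem. We construct the zero-concentration model and prove that every diluted crystal converges to it, with a power-law rate that is uniform down to $T=0$. We then show that positional disorder alone freezes the spins on any prescribed number of spacings at temperatures proportional to $x$. Whether the order becomes infinite-ranged at positive $T/x$ remains a numerical finding.

Section II defines the model and collects the tools. Section III states and proves the results, and Sec. IV discusses them.

## II. Model and Analytical Details

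The crystal consists of $m$ translates of a Bravais lattice and has $n_0$ sites per unit volume. Each site independently carries a spin $s_i=\pm1$ with probability $x$. For spins at sites $v_i$,
$$
H=\sum_{i<j}\big[D\,K(v_i-v_j)+J_{\rm ex}(v_i,v_j)\big]s_is_j,\qquad K(\mathbf r)=\frac{r^2-3z^2}{r^5},\tag{1}
$$
where $J_{\rm ex}$ is periodic and of finite range. This includes the Hamiltonian of Ref. [10], although we use free boundaries instead of Ewald summation. The sample is $\Lambda=L\Omega$, with $\Omega$ a convex body. We write $\langle\cdot\rangle$ for thermal averages and $\mathbb E$ for disorder averages.

Set $\bar x=-\ln(1-x)$ and $n=n_0\bar x$. We measure lengths in units of $n^{-1/3}$ and energies in units of $Dn$, and put
$$\tau=T/(Dn),\qquad \delta=x^{1/3}.$$
In these units there are $1+O(x)$ spins per unit volume and the lattice spacing is of order $\delta$. All couplings are $O(\delta^{-3})$, and they equal $K$ beyond a distance $O(\delta)$.

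Throughout, $x$ is small. Constants $C$ may depend on the crystal and on parameters fixed in a statement, but not on $x$ or $L$. Terms $o(|\Lambda|)$ refer to $L\to\infty$ at fixed $x$.

To detect SG order we couple two replicas [15]. For an index set $I$ and couplings $J$, let $H_J(s)=\sum_{i<j}J_{ij}s_is_j$ and
$$
F(J)=-\frac\tau2\ln\Big\{4^{-|I|}\sum_{s,s'}e^{-[H_J(s)+H_J(s')-2\varepsilon\sum_i s_is_i']/\tau}\Big\},\qquad|\varepsilon|\le1.\tag{2}
$$
At $\varepsilon=0$ this is the usual free energy plus $\tau|I|\ln2$. It is concave in $(J,\varepsilon)$ and even in $\varepsilon$, with $\partial F/\partial J_{ij}=\langle s_is_j\rangle$. It is also $|I|$-Lipschitz in $\tau$ and $\varepsilon$, so $\tau=0$ follows from $\tau>0$ by continuity.

The *Poisson model* has spins at the points $y_i\in\Lambda$ of a Poisson process of unit intensity, with $J_{ij}=K(y_i-y_j)$. Close pairs make its mean energy infinite. We therefore fix a smooth radial cutoff $0\le\psi\le1$, equal to one for $r\le2$ and zero for $r\ge3$. For spins at positions $p_i$, in either model, define
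$$
G=F+S,\qquad S=\sum_{i<j}\psi(p_i-p_j)|J_{ij}|.
$$
We evaluate Poisson averages with the Mecke formula [16]: the mean of $\sum g(y_{i_1},\dots,y_{i_k})$ over distinct indices equals $\int g$.

**Two ways of rounding.** Take the Poisson process on all of $\mathbb R^3$ and write $r_{ij}=|y_i-y_j|$. Assign each point to a random sublattice, and move it to a site $v_i$ of that sublattice by one of two rules.

- (a) Tile space by primitive parallelepipeds centered on the sites, and let $v_i$ be the center of the one containing $y_i$.
- (b) Round each lattice coordinate of $y_i$ up or down at random, so that its mean is preserved.

Under either rule $|v_i-y_i|\le C\delta$, and the sites receive independent Poisson numbers of points with mean $\bar x$. Keeping one randomly chosen point per nonempty site therefore gives exactly the diluted crystal.

Under (a), $y_i-v_i$ has mean zero given all the $v_j$ and the choice of kept points. Under (b), $v_i-y_i$ has mean zero given all the $y_j$.

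Fix $C_0$ so large that points with $r_{ij}>C_0\delta$ go to distinct sites with no exchange between them. Enlarging it if necessary, we have, for the couplings of both models,
$$
|J_{ij}|\le Cr_{ij}^{-3},\qquad |K(v_i-v_j)-K(y_i-y_j)|\le C\delta r_{ij}^{-4}\quad(r_{ij}>C_0\delta).\tag{3}
$$

We also need a second-order estimate. Let $u$ be a random vector with mean zero and $|u|\le C\delta$, and let $g=K$ or $g=\psi|K|$. For $r=|p|\gg\delta$, Taylor's formula gives
$$
|\mathbb E\,g(p+u)-g(p)|\le C\delta^2r^{-5}+C\delta r^{-4}\,\mathbf 1\{p\text{ is within }C\delta\text{ of the cone }K=0\}.\tag{4}
$$
The last term accounts for the kink of $|K|$. The integral of the right side over $r>R$ is $O(\delta^2/R^2)$.

**Lemma 1 (distant spins).** *Let $I$ be any set of Poisson points within distance one of $\Lambda$. Suppose that $J_{ij}=K(y_i-y_j)+O(r_{ij}^{-4})$ for $i,j\in I$ with $r_{ij}>1$. Put $\phi_i=\sum_{j\in I:\,r_{ij}>1}J_{ij}c_j$, and let $\mathcal N_i\ge1$ count the Poisson points within distance four of $y_i$. For every $a\ge1$,*
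$$
\mathbb E\max_{|c_j|\le1}\sum_{i\in I}\mathcal N_i|\phi_i|^a\le C_a|\Lambda|.
$$

*Proof.* Tile space by unit cubes $Q$. Let $N_Q$ count the points of $I$ in $Q$, and let $M_Q$ be the largest $|\phi_i|$ among them. Let $\mu$ be the function equal to $\sum_{j\in I\cap Q}c_j$ on $Q$, and set
$$\mathcal T\mu(y)=\int_{|y-y'|>1}K(y-y')\mu(y')\,dy'.$$
For $y,y_i\in Q$, the bound $|\nabla K|\le Cr^{-4}$ gives
$$
|\phi_i-\mathcal T\mu(y)|\le C\sum_{Q'}N_{Q'}[1+{\rm dist}(Q,Q')]^{-4}.
$$
The kernel $K$ is smooth away from the origin, homogeneous of degree $-3$, and has zero angular mean. By the Calderón–Zygmund theorem [17], $\mathcal T$ is bounded on $L^b$ for $1<b<\infty$. Together with Young's inequality, this gives $\sum_QM_Q^{2a}\le C\sum_QN_Q^{2a}$ for every $c$.

The sum in the lemma is at most $\sum_Q\tilde N_Q^2M_Q^a$, where $\tilde N_Q$ counts the Poisson points within distance four of $Q$. Only $O(|\Lambda|)$ cubes contribute, so Cauchy–Schwarz and the finiteness of Poisson moments complete the proof. ∎

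The next lemma is Griffiths' argument [11], averaged over the dilution.

**Lemma 2.** *For the diluted crystal, $f_x(\tau,\varepsilon)=\lim_{L\to\infty}\mathbb EF/|\Lambda|$ exists, is finite, and does not depend on $\Omega$.*

*Proof.* Use the product of the Gibbs measures of two disjoint regions as a trial state for their union. Since $\langle s_i\rangle=0$, this shows that $F$ is subadditive. A single spin has $F\le0$, so deleting spins cannot decrease $F$.

Let $f^{(k)}$ be $\mathbb EF$ per volume for a block of $k^3$ primitive cells, and let $f=\inf_kf^{(k)}$. The couplings are bounded at fixed $x$, so Lemma 1 gives $f>-\infty$. Packing $\Lambda$ with blocks gives $\limsup\mathbb EF/|\Lambda|\le f$.

Conversely, enclose $\Lambda$ in a large block $P$ with $|P|\le C|\Lambda|$, and pack $P\setminus\Lambda$ with $k$-blocks. Then
$$f|P|\le\mathbb EF(\Lambda)+f^{(k)}(|P|-|\Lambda|)+o(|\Lambda|).$$
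Taking $f^{(k)}$ arbitrarily close to $f$ gives the matching lower bound. ∎

## III. Results

Our main result identifies the zero-concentration limit.

**Theorem 1.** *For the Poisson model, $\Phi(\tau,\varepsilon)=\lim_{L\to\infty}\mathbb EG/|\Lambda|$ exists, is finite, and does not depend on $\Omega$. For every $\gamma<1/2$ and $\tau_{\max}<\infty$,*
$$
f_x(\tau,\varepsilon)=-A\ln\frac1x-B+\Phi(\tau,\varepsilon)+O(x^\gamma),\qquad A=\frac{8\pi}{9\sqrt3},\tag{5}
$$
*uniformly for $0\le\tau\le\tau_{\max}$ and $|\varepsilon|\le1$. The constant $B$ depends on the lattice and the exchange, but not on $\tau$ or $\varepsilon$.*

The SG order parameter of the limit is $q(\tau)=-\partial_\varepsilon\Phi(\tau,0^+)$. For the crystal, define
$$
q_x(\tau)=\frac{f_x(\tau,0)-f_x(\tau,\delta)}{\delta}.
$$
This is the replica overlap averaged over couplings $0<\varepsilon<x^{1/3}$, a range that shrinks to zero with $x$. For a threshold $0<\eta<1$, define the freezing temperatures
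$$
T_x(\eta)=Dn\sup\{\tau:q_x(\tau)\ge\eta\},\qquad\tau(\eta)=\sup\{\tau:q(\tau)\ge\eta\}.
$$

**Corollary.** *For every $\tau$, $q_x(\tau)\to q(\tau)$ as $x\to0$. For all but countably many $\eta$,*
$$
\lim_{x\to0}\frac{T_x(\eta)}x=Dn_0\,\tau(\eta)<\infty,\tag{6}
$$
*with $\tau(\eta)$ the same for all crystals. Moreover, the overlap of uncoupled replicas satisfies*
$$\limsup_{L\to\infty}|\Lambda|^{-1}\mathbb E\Big\langle\Big|\sum_is_is_i'\Big|\Big\rangle\le q_x(\tau).$$

The second theorem concerns low temperature. The volume is taken to infinity first.

**Theorem 2.** *For every $\ell\ge1$ and $\eta>0$ there are $\tau_0,x_0>0$ such that, for $\varepsilon=0$, $0<\tau\le\tau_0$ and $x\le x_0$,*
$$
\limsup_{L\to\infty}\frac1{|\Lambda|}\,\mathbb E\sum_{|v_i-v_j|\le\ell}\big(1-\langle s_is_j\rangle^2\big)\le\eta.\tag{7}
$$
*Consequently, as $(\tau,x)\to(0,0)$ after $L\to\infty$, the susceptibility $\chi_{\rm SG}=|\Lambda|^{-1}\mathbb E\sum_{i,j}\langle s_is_j\rangle^2$ diverges and the entropy per spin vanishes.*

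### Proof of Theorem 1

We may assume $1/3<\gamma<1/2$. We treat one model as the *reference* and the other as the *target*, and prove
$$
\mathbb EG^{\rm tar}\le\mathbb EG^{\rm ref}+Cx^\gamma|\Lambda|+o(|\Lambda|).\tag{8}
$$
When the crystal is the reference we use rule (a), and when the Poisson model is the reference we use rule (b). Denote reference positions by $p_i$ and target positions by $p_i'$. In both cases $p_i'-p_i$ has mean zero given the reference configuration. The argument below therefore gives (8) in both directions. It also shows that the difference of the two $G$'s is integrable.

Let $I^{\rm ref}$ and $I^{\rm tar}$ index the spins of the two samples, and extend each coupling matrix by zero to their union. Call the elements of the symmetric difference $\mathcal D$ *defects*. A defect lies within $C_0\delta$ of another Poisson point or within $C\delta$ of $\partial\Lambda$. Hence
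$$\mathbb E|\mathcal D|\le C\delta^3|\Lambda|+o(|\Lambda|).$$
Adding the defects to either sample as uncoupled spins changes $F$ by at most $|\mathcal D|$, which is negligible.

*Step 1: distant pairs.* Put $R=\delta^{1/4}$. For $i,j\in I^{\rm ref}$, let
$$
J^*_{ij}=\begin{cases}J^{\rm ref}_{ij},&|p_i-p_j|\le R,\\ K(p_i'-p_j'),&|p_i-p_j|>R,\end{cases}
$$
and let $J^*_{ij}=0$ otherwise. Write $G'(J)=F(J)+\sum_{i<j}\psi(p_i'-p_j')|J_{ij}|$. By concavity,
$$
F(J^*)\le F(J^{\rm ref})+\sum_{i<j}(J^*_{ij}-J^{\rm ref}_{ij})\langle s_is_j\rangle_{\rm ref}.
$$
The thermal averages here depend only on the reference configuration. Condition on that configuration, and apply (4) with $g=K$ to this sum and with $g=\psi|K|$ to the change in $S$. The Mecke formula gives
$$
\mathbb EG'(J^*)\le\mathbb EG^{\rm ref}+C\delta^2R^{-2}|\Lambda|=\mathbb EG^{\rm ref}+Cx^{1/2}|\Lambda|.\tag{9}
$$

*Step 2: interpolation.* Put $\Delta=J^{\rm tar}-J^*$ and $J^t=J^*+t\Delta$. Except at finitely many $t\in[0,1]$,
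$$
\frac{dG'(J^t)}{dt}=\sum_{i<j}\Delta_{ij}\big[\langle s_is_j\rangle_t+\psi(p_i'-p_j')\,{\rm sgn}J^t_{ij}\big].\tag{10}
$$
Only two kinds of pairs have $\Delta_{ij}\ne0$:

- (i) pairs without a defect and with $|p_i-p_j|\le R$;
- (ii) pairs containing a defect.

Consider first the pairs of kind (ii) with $r_{ij}>1$. For each of $J^*$ and $J^{\rm tar}$, their energy has the form $\sum_{i\in\mathcal D}s_i\phi_i$, with $c_j=s_j/2$ for defects and $c_j=s_j$ otherwise. Their $\psi$ terms total at most $C\sum_{i\in\mathcal D}\mathcal N_i$. By Cauchy–Schwarz and Lemma 1, their mean contribution to (10) is at most
$$C(\mathbb E|\mathcal D|)^{1/2}|\Lambda|^{1/2}\le Cx^{1/2}|\Lambda|+o(|\Lambda|).$$

*Step 3: close pairs are locked.* Let $r_{ij}\le1$, so that $\psi=1$. The bracket in (10) then has modulus twice the probability that $J^t_{ij}s_is_j>0$.

Condition on all spins except $s_i$, and let $h=\sum_{k\ne j}J^t_{ik}s_k-2\varepsilon s_i'$. If $|h|\le|J^t_{ij}|/2$, the conditional probability is at most $e^{-|J^t_{ij}|/\tau}\le\tau/|J^t_{ij}|$. In all cases it is at most $\min\{1,(2|h|+\tau)/|J^t_{ij}|\}$. Using (3), we obtain for any $0<\theta<1$
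$$
\big|\langle s_is_j\rangle_t+{\rm sgn}J^t_{ij}\big|\le C|J^t_{ij}|^{-\theta}\big(Y_{ij}+\langle|\phi_i|^\theta\rangle_t\big),\qquad Y_{ij}=1+\sum_{k\ne i,j:\ r_{ik}\le1}r_{ik}^{-3\theta}.\tag{11}
$$
Here $\phi_i$ is the field on $i$ from spins beyond distance one. It is a convex combination of two fields covered by Lemma 1.

Let $\bar J_{ij}=\max(|J^*_{ij}|,|J^{\rm tar}_{ij}|)$. Since $J^t_{ij}$ is affine in $t$, we have $\int_0^1|J^t_{ij}|^{-b}dt\le C\bar J_{ij}^{-b}$ for $0<b<1$. Put $w_{ij}=|\Delta_{ij}|\bar J_{ij}^{-\theta}$ and choose $1<\alpha<1/\theta$.

Insert (11) into (10), and treat the $\phi_i$ term by Hölder's inequality and Lemma 1. The mean contribution of a family $\mathcal P$ of close pairs, integrated over $t$, is then at most
$$
C\,\mathbb E\sum_{\mathcal P}w_{ij}Y_{ij}+C\Big(\mathbb E\sum_{\mathcal P}w_{ij}^\alpha\Big)^{1/\alpha}|\Lambda|^{1-1/\alpha}.\tag{12}
$$
For every pair, (3) gives $w_{ij}\le Cr_{ij}^{3\theta-3}$.

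For kind (i), take $\theta=2\gamma\in(2/3,1)$. We claim that
$$
w_{ij}\le C\delta\,W(y_i-y_j),\qquad W(y)=|y|^{-4}|K(y)|^{-\theta}\,\mathbf 1\{|y|\le2R\}.
$$
If $r_{ij}>C_0\delta$, this follows from (3), because one of the two couplings is $K(y_i-y_j)$. Otherwise it follows from $r_{ij}^{3\theta-3}\le C_0\delta r_{ij}^{3\theta-4}$.

The angular singularity of $W^\alpha$ is integrable because $\alpha\theta<1$. The radial one is integrable because $\alpha(4-3\theta)<3$. Integration gives
$$
\|W\|_1+\|W\|_\alpha\le CR^{3/\alpha+3\theta-4}\le CR^{6\theta-4}.
$$
Since $r^{-3\theta}$ is locally integrable, the Mecke formula bounds (12) by $C\delta R^{6\theta-4}|\Lambda|=Cx^\gamma|\Lambda|$.

For kind (ii), take $\theta=1/2$ and $\alpha=2/(1+2\gamma)$, and label each pair so that $i$ is a defect. Defects near the boundary contribute $o(|\Lambda|)$. Every other defect has a partner $l$ with $r_{il}\le C_0\delta$.

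In the Mecke formula, a partner distinct from $j$ and $k$ supplies a factor $\delta^3$. A partner equal to $j$ or $k$ restricts the corresponding integral to $r\le C_0\delta$. Thus, up to $o(|\Lambda|)$,
$$
\mathbb E\sum w_{ij}Y_{ij}\le C\delta^{3/2}|\Lambda|,\qquad\mathbb E\sum w_{ij}^\alpha\le C\delta^{3-3\alpha/2}|\Lambda|.
$$
Again (12) is at most $Cx^\gamma|\Lambda|+o(|\Lambda|)$. Together with (9), this proves (8).

*Step 4: the energy shift.* In the original units, let $\sigma(\varrho)$ be the average over the $m$ inequivalent sites $v$ of
$$
\frac1{Dn_0}\sum_{w\ne v}\psi\Big(\frac{v-w}\varrho\Big)\big|DK(v-w)+J_{\rm ex}(v,w)\big|.
$$
For the crystal, $\mathbb ES/|\Lambda|\to e_x:=\frac12(x/\bar x)^2\sigma(n^{-1/3})$.

For large $\varrho$ and $\varrho\le\varrho'\le2\varrho$, compare each term of $\sigma(\varrho')-\sigma(\varrho)$ with its mean over the cell centered at $w$. As in (4), the total error is $O(\varrho^{-2})$. The angular integral of $r^3|K|$ is $16\pi/(3\sqrt3)=6A$, so
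$$
\sigma(\varrho')-\sigma(\varrho)=6A\ln(\varrho'/\varrho)+O(\varrho^{-2}).
$$
Summing over dyadic scales gives $\sigma(\varrho)=6A\ln\varrho+{\rm const}+O(\varrho^{-2})$. Hence $e_x=A\ln(1/x)+B+O(x^{2/3})$.

By Lemma 2 and both directions of (8), the upper and lower limits of $\mathbb EG/|\Lambda|$ for the Poisson model lie within $Cx^\gamma$ of $f_x+e_x$. These limits do not involve $x$, so letting $x\to0$ shows that they coincide. Their common value is independent of $\Omega$ because $f_x+e_x$ is, and (5) follows. ∎

### Proof of the Corollary

The function $Q(\tau,\varepsilon)=[\Phi(\tau,0)-\Phi(\tau,\varepsilon)]/\varepsilon$ is continuous in $\tau$. By concavity it decreases to $q(\tau)$ as $\varepsilon\downarrow0$. Theorem 1 with $\gamma>1/3$ gives $q_x(\tau)=Q(\tau,\delta)+o(1)$, uniformly for bounded $\tau$. Hence $q_x\to q$.

Let $h_i$ be the total field on $s_i$. Conditioning on the other spins gives $|\langle s_is_i'\rangle|\le\tau^{-1/2}\langle|h_i|^{1/2}\rangle$. By (3), the Mecke formula and Lemma 1, $q_x(\tau)\le C\tau^{-1/2}$. Also $q_x(0)=x/\bar x\to1$. Therefore $\tau_x:=T_x(\eta)/(Dn)$ is well defined and bounded, as is $\tau(\eta)$.

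Suppose that $\tau_x\to\bar\tau$ along a subsequence. For every fixed $\varepsilon>0$ and small $x$,
$$Q(\tau_x,\varepsilon)\ge Q(\tau_x,\delta)\ge\eta-o(1).$$
Hence $q(\bar\tau)\ge\eta$, so $\bar\tau\le\tau(\eta)$. Pointwise convergence also gives $\liminf\tau_x\ge\tau(\eta')$ for every $\eta'>\eta$. This proves (6) at every continuity point of the monotone function $\tau(\eta)$.

The last assertion follows by taking $\varepsilon=\delta$ in
$$
F|_{\varepsilon=0}-F|_\varepsilon=\frac\tau2\ln\Big\langle\cosh\Big(\frac{2\varepsilon}\tau\sum_is_is_i'\Big)\Big\rangle_{\varepsilon=0}\ge\varepsilon\Big\langle\Big|\sum_is_is_i'\Big|\Big\rangle_{\varepsilon=0}-\frac\tau2\ln2.\qquad∎
$$

### Proof of Theorem 2

Continuous disorder suppresses thermal fluctuations of the conjugate observable, an idea familiar from Ref. [18]. Here the disorder is the position of a spin, and the conjugate observable is the force on it. We show that the forces freeze, and then that frozen forces leave no room for domain walls.

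Fix a unit vector $e$ along a primitive lattice vector, and put
$$
X_i=s_i\sum_{j\ne i}\partial_eK(v_i-v_j)s_j,\qquad b(v)=\sum_j(1+|v-v_j|)^{-4}.
$$
Let $X_i'$ be the same quantity in an independent replica. Given $0<\rho<1$ and $M>1$, call spin $i$ *good* if $b(v_i)\le M$ and it is at least $2\rho$ from all other spins and from $\partial\Lambda$.

*Step 1: forces freeze.* Choose $u\in[\sqrt\tau,\sqrt\tau+C\delta]$ such that $ue$ is a lattice vector. Take $\tau$ and $x$ small enough that $u$ and the exchange range are below $\rho/4$.

For a set $\mathcal C$ of occupied sites, let $d(v)$ be the distance from $v$ to $\mathcal C\cup\Lambda^c$. Put
$$\zeta(v)=\min\{1,(d(v)/\rho-1)_+\},\qquad\Psi(v)=\tau\ln Z(\mathcal C\cup\{v\}),$$
where $Z$ is the one-replica partition function.

If $d(v)\ge\rho/2$, moving the added spin by $\pm ue$ changes the energy by $\pm uX+O(u^2b(v))$. Moreover $|X|\le C_\rho b(v)$. By Jensen's inequality,
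$$\ln\big(\langle e^{uX/\tau}\rangle\langle e^{-uX/\tau}\rangle\big)=\ln\langle\cosh[u(X-X')/\tau]\rangle\ge\frac u\tau\langle|X-X'|\rangle-\ln2.$$
Therefore
$$
\Psi(v+ue)+\Psi(v-ue)-2\Psi(v)\ge u\langle|X-X'|\rangle-\tau\ln2-C_\rho u^2b(v).
$$

Multiply by $\zeta(v)$ and sum over sites. First differences of $\zeta$ are at most $u/\rho$, and those of $\Psi$ are at most $C_\rho ub(v)$. After summation by parts, the left side is thus at most $C_\rho u^2\sum_{v\in\Lambda}b(v)$.

Now average over $\mathcal C$. We have $x\,\mathbb E\sum_{v\in\Lambda}b(v)\le C|\Lambda|$, and for any function $g$,
$$
\mathbb E\sum_{v\in\mathcal C}g(v,\mathcal C\setminus\{v\})=\frac x{1-x}\,\mathbb E\sum_{v\notin\mathcal C}g(v,\mathcal C).
$$
It follows that
$$
\mathbb E\sum_{i\ \rm good}\langle|X_i-X_i'|\rangle\le C_\rho(u+\tau/u)|\Lambda|\le C_\rho(\sqrt\tau+\delta)|\Lambda|.\tag{13}
$$

*Step 2: the force from flipped spins is rarely small.* Consider finite sums $g(y)=\sum_j\pm\,\partial_eK(y-z_j)$ with $z_0=0$, with $|z_j|\ge\rho$ for $j\ne0$, and with $\sum_j(1+|z_j|)^{-4}\le M$. Let $\omega(\kappa)$ be the supremum, over such $g$, of the volume of the $\kappa$-neighborhood of
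$$\{y:\ |y|\le\ell,\ |g(y)|\le\kappa\}.$$
We claim that $\omega(\kappa)\to0$ as $\kappa\to0$.

Take any sequence $g_k$ and any $\kappa_k\to0$. The number of sources within radius $\ell+3$ is bounded, so along a subsequence their positions and signs converge. Since $K=-\partial_z^2(1/r)$, the remaining sources contribute uniformly bounded harmonic functions in $|y|<\ell+2$. These converge locally uniformly along a further subsequence.

The limit $g$ is harmonic in that ball minus a finite set, and it is singular at the origin. It is therefore real analytic on a connected domain and not identically zero, so its zeros have measure zero. Every other point of the domain eventually leaves the neighborhoods in question. Dominated convergence proves the claim.

*Step 3: all spin patterns at once.* For a set $\mathcal B$ of sites in $\Lambda$ carrying signs $s_j$, put
$$g_{\mathcal B}(v)=\sum_{j\in\mathcal B}s_j\,\partial_eK(v-v_j).$$
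Call $j\in\mathcal B$ *regular* if it would be good were $\mathcal B$ the only occupied set. Let $U(\mathcal B)$ consist of the sites outside $\mathcal B$ that lie within $\ell$ of a regular point and satisfy $|g_{\mathcal B}|\le\kappa$.

Regular points are $2\rho$-separated, so there are at most $C_\rho|\Lambda|$ of them. Once the lattice cells have diameter below $\kappa$, Step 2 gives
$$x|U(\mathcal B)|\le C_\rho\,\omega(\kappa)|\Lambda|.$$

Fix $\lambda>0$ and let $k=\lceil\lambda|\Lambda|\rceil$. For large $L$, the probability that some fully occupied signed set $\mathcal B$ has at least $k$ occupied sites in $U(\mathcal B)$ is at most
$$
\sum_{\mathcal B\ \rm signed}x^{|\mathcal B|}\frac{(x|U(\mathcal B)|)^k}{k!}\le e^{3|\Lambda|}\Big(\frac{C_\rho\,\omega(\kappa)}\lambda\Big)^k.
$$
We used $\sum_{\mathcal B}x^{|\mathcal B|}=(1+2x)^{\#\rm sites}$. Choose $\kappa$ so small that the bound is at most $e^{-|\Lambda|}$. This exceptional event then contributes nothing to (7).

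*Step 4: conclusion.* For replicas $s,s'$, take $\mathcal B=\{j:s_j\ne s_j'\}$ with signs $s_j$. The sum in (7) is four times the thermal mean number of pairs $i\notin\mathcal B$, $j\in\mathcal B$ within distance $\ell$.

For $\delta\le\rho$, independence of the sites and Markov's inequality bound the mean number of pairs within distance $\ell$ that contain a spin that is not good. The bound is $C_\ell(\rho^3+M^{-1})|\Lambda|+o(|\Lambda|)$.

If both spins are good, then $j$ is regular and $|X_i-X_i'|=2|g_{\mathcal B}(v_i)|$. Outside the exceptional event, all but at most $k$ of these spins $i$ have $|X_i-X_i'|>2\kappa$. Each of them has at most $M(1+\ell)^4$ neighbors within distance $\ell$. By (13), the left side of (7) is at most
$$
C_\ell(\rho^3+M^{-1})+4M(1+\ell)^4\Big[\lambda+\frac{C_\rho(\sqrt\tau+\delta)}\kappa\Big].
$$
Choosing $\rho$ and $M$, then $\lambda$, then $\kappa$, and finally $\tau_0$ and $x_0$ proves (7).

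The number of ordered pairs within distance $\ell$, per unit volume, tends to $4\pi\ell^3/3$ as $x\to0$. Since $\ell$ is arbitrary, $\chi_{\rm SG}$ diverges.

For the entropy, tile space by cubes of side $\ell/2$ and choose a root spin $j$ in each nonempty cube. The entropy of $s_is_j$ is at most $(1-\langle s_is_j\rangle^2)^{1/2}\ln2$. Subadditivity of entropy, Cauchy–Schwarz and (7) bound the limiting entropy density by $(8\ell^{-3}+\sqrt\eta)\ln2$. This is arbitrarily small. ∎

## IV. Discussion

Theorem 1 proves, for the free energy and the order parameter, the geometric similarity proposed in Refs. [1,2,9,10]. It also isolates the part that fails to scale. The strong couplings shift the energy by $-A\ln(1/x)-B$ and have no other effect on the limit. The locking estimate (11), which removes them, is an analytical counterpart of the cluster moves used in Ref. [10].

By concavity in $\tau$, the entropy per spin also converges to a universal function of $\tau$ wherever $\Phi$ is differentiable. A failure of the measured entropy to scale with $T/x$ that persists as $x\to0$ must therefore reflect incomplete equilibration or terms absent from Eq. (1). Theorem 2 further excludes, within Eq. (1), a dilute limit with residual entropy or with SG correlations that stay short-ranged as $T/x\to0$.

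The SG transition at zero concentration is now described by one universal number,
$$\tau_c=\sup\{\tau:q(\tau)>0\}.$$
By the Corollary, if a single crystal retains an overlap bounded away from zero at fixed $\tau$ as $x\to0$, then $q(\tau)>0$. The same limiting order parameter then applies to every crystal.

For LiHo$_x$Y$_{1-x}$F$_4$, $Dn_0=0.412$ K. The result of Ref. [10] at $x=10^{-3}$ corresponds to $T_c/(Dn_0x)=1.26(12)$, and their linear fit corresponds to $1.43(2)$. The simple cubic lattice at $x=0.2$ and $0.35$ gives $1.0(1)$ [9]. Insofar as these values estimate $\tau_c$, their differences must be effects of finite concentration or finite size.

We have not determined $\tau_c$, and in particular we have not proved $\tau_c>0$. In Theorem 2, $\tau_0$ depends on $\ell$. Removing that dependence appears to be at least as hard as proving order in the three-dimensional Edwards–Anderson model. Our constants are also not explicit enough to bound the error at a given experimental concentration.

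In summary, dilute Ising dipoles have a lattice-independent zero-concentration limit at all reduced temperatures, approached with error $O(x^\gamma)$ for every $\gamma<1/2$. Their freezing temperatures obey the linear law (6), and their SG correlations reach any prescribed number of spacings at temperatures proportional to $x$.

## References

1. J. Souletie and R. Tournier, J. Low Temp. Phys. **1**, 95 (1969).
2. A. I. Larkin and D. E. Khmel'nitskii, Sov. Phys. JETP **31**, 958 (1970).
3. M. J. Stephen and A. Aharony, J. Phys. C **14**, 1665 (1981); H.-J. Xu, B. Bergersen, F. Niedermayer and Z. Rácz, J. Phys.: Condens. Matter **3**, 4999 (1991).
4. S. Ghosh, T. F. Rosenbaum, G. Aeppli and S. N. Coppersmith, Nature **425**, 48 (2003).
5. J. A. Quilliam, S. Meng and J. B. Kycia, Phys. Rev. B **85**, 184415 (2012).
6. J. Snider and C. C. Yu, Phys. Rev. B **72**, 214203 (2005).
7. A. Biltmo and P. Henelius, Phys. Rev. B **78**, 054437 (2008).
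8. K.-M. Tam and M. J. P. Gingras, Phys. Rev. Lett. **103**, 087202 (2009).
9. J. J. Alonso and J. F. Fernández, Phys. Rev. B **81**, 064408 (2010).
10. J. C. Andresen, H. G. Katzgraber, V. Oganesyan and M. Schechter, Phys. Rev. X **4**, 041016 (2014), arXiv:1407.4782.
11. R. B. Griffiths, Phys. Rev. **176**, 655 (1968).
12. S. Banerjee, R. B. Griffiths and M. Widom, J. Stat. Phys. **93**, 109 (1998).
13. S. Franz, *Phase transitions in 1D spin glass models with power law interactions with and without a random field*, arXiv:2612.43423.
14. M. Okuyama and M. Ohzeki, *Existence of a Spin-Glass Phase in Ising Spin Glasses with Long-Range Interactions in Arbitrary Dimensions*, preprint (2026).
15. A. C. D. van Enter and R. B. Griffiths, Commun. Math. Phys. **90**, 319 (1983).
16. G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Chaps. 4 and 5.
17. E. M. Stein, *Singular Integrals and Differentiability Properties of Functions* (Princeton University Press, 1970), Chap. II.
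18. M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).
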